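\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{corr}{Corollary}
\newtheorem{lemm}{Lemma}
\newtheorem{propp}{Proposition}

\newcommand{\mx}{\max\nolimits_t(\Sigma)}
\newcommand{\reach}{\rightsquigarrow}

\begin{document}
\title{A short proof of the growth theorem for products of
nonnegative integer matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Sigma$ be a finite set of nonnegative integer matrices with joint
spectral radius one. Jungers, Protasov and Blondel proved that
$$\mx=\max\{\|A_1\cdots A_t\| : A_1,\dots,A_t\in\Sigma\}$$
has order $t^k$, and gave a combinatorial description of the integer $k$ from
which it can be computed in polynomial time. We give a short self-contained
proof of this theorem. Its main step is to find a monochromatic triangle among
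the points where a path can branch.
\end{abstract}

\section{Introduction}

Products of nonnegative integer matrices count paths in labelled graphs. Their
growth therefore measures such quantities as the ambiguity of a finite
automaton \cite{WS} and the number of trajectories consistent with the readings
of a sensor network \cite{CCJ}. On the exponential scale, the growth of a
finite nonempty set $\Sigma$ of $n\times n$ matrices is described by the
\emph{joint spectral radius}
$$\rho(\Sigma)=\lim_{t\to\infty}\mx^{1/t}.$$
A change of norm affects only the constants below, so we take $\|A\|$ to be the
sum of the absolute values of the entries. This norm is submultiplicative.

Jungers, Protasov and Blondel \cite{JPB} showed that nonnegative integer
matrices have four possible behaviors, which can be told apart in polynomial
time:
\begin{enumerate}
\item $\rho(\Sigma)=0$, and all long products vanish.
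\item $\rho(\Sigma)=1$, and the products are bounded.
\item $\rho(\Sigma)=1$, and $\mx$ has order $t^k$ for an integer $k\ge1$.
\item $\rho(\Sigma)>1$, and $\mx$ grows exponentially.
\end{enumerate}
Their main theorem \cite[Theorem 3]{JPB} covers the second and third cases. It
identifies the exponent as the length of a longest chain of pairs $i\ne j$ for
each of which some product $P$ has $P_{i,i},P_{i,j},P_{j,j}\ge1$. As in
\cite{DFG}, we call such pairs \emph{barbells}.

This result has been found several times. Boundedness was shown to be decidable
by Mandel and Simon \cite{MS} and by Jacob \cite{Ja}, and Weber and Seidl
\cite{WS} determined the exponent for the ambiguity of automata. The difficulty
is in the upper bound. In \cite{JPB} it takes three stages. Boundedness is
characterized for one matrix by matching the lengths of cycles. It is then
characterized for several matrices by pumping and induction on the strongly
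connected components. A second induction, on the dimension, gives the general
exponent. Dou\'eneau-Tabot, Filiot and Gastin \cite{DFG} sort the indices by
their height in an acyclic graph of barbells. This is a simple way to reduce
the general exponent to the boundedness criterion, which then carries the
difficulty. The extension to trees by Gallot, Lhote and Nguy\^en \cite{GLN}
likewise rests on an earlier boundedness theorem. Boja\'nczyk \cite{Bo} obtains
a related result on integer exponents from Simon's factorization forests.

For the bounded case itself, Weber and Seidl reduce to automata whose
components form a path, and split that path recursively. Kiefer, Mazowiecki,
Ryzhikov and Wi\'sniewski \cite{KMRW} recently obtained a sharper bound by a
different recursion. Their paper contains the argument closest to ours: when
every component is a single node, three runs that travel from the first
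component to the last during disjoint time intervals exhibit a barbell. For
general components they compare sets of reachable and co-reachable states, and
obtain the barbell by pumping and matching cycle lengths.

Our contribution is a direct proof of the boundedness criterion (Proposition
\ref{bounded}). If many paths have the same label, then one of them has many
points at which another branches off. We color the pairs of these points with
$n^2$ colors, in such a way that a monochromatic triangle displays either a
barbell or a diagonal entry larger than one. The argument needs no
decomposition into components, no induction on the matrices, no sets of states
and no pumping. Coloring pairs of positions has been a standard device in
automata theory since B\"uchi \cite{Bu}, and Ramsey's theorem is applied to
words branching off a common spine in \cite{BGLZ}; we have not seen it used in
this way for the boundedness criterion. The remaining steps are known: the
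heights come from \cite{DFG}, and the lower bound and the graph tests from
\cite{WS,JPB}. We prove them too, so that no result of these papers is assumed.

Section \ref{tools} sets up the notation and two elementary lemmas. Section
\ref{bound} treats boundedness, and Section \ref{poly} completes the proof of
the main theorem (Theorem \ref{main}). In Section \ref{algo} we deduce the
criterion for $\rho>1$ and the polynomial time algorithm (Theorem
\ref{decide}). Section \ref{concl} has some closing remarks.

\section{Notation and auxiliary facts}\label{tools}

Throughout, $\Sigma$ is a finite nonempty set of nonnegative integer
$n\times n$ matrices, and $M\ge1$ is an upper bound for their norms. We write
$\Sigma^\star$ for the set of all their products, including the empty product,
which is the identity.

Let $G$ be the directed multigraph on the nodes $1,\dots,n$ that has, for each
$A\in\Sigma$, exactly $A_{i,j}$ edges from $i$ to $j$ with label $A$. A
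\emph{path} $\pi$ is an initial node followed by a sequence of consecutive
edges; repetitions are allowed. Its \emph{label} is the sequence of the labels
of its edges. Its node at \emph{level} $r$, reached after $r$ edges, is denoted
by $\pi(r)$. By the rule for multiplying matrices, $(A_1\cdots A_t)_{i,j}$
counts the paths from $i$ to $j$ with label $(A_1,\dots,A_t)$, and
$\|A_1\cdots A_t\|$ counts all paths with this label. We write $i\reach j$ if
there is a path, possibly of length zero, from $i$ to $j$. Equivalently,
$B_{i,j}\ge1$ for some $B\in\Sigma^\star$.

A \emph{barbell} is an ordered pair of distinct nodes $(i,j)$ such that some
$P\in\Sigma^\star$, called a \emph{witness}, satisfies
$$P_{i,i},\ P_{i,j},\ P_{j,j}\ \ge\ 1.$$
A \emph{chain} of length $m\ge0$ is a sequence of barbells
$(i_1,j_1),\dots,(i_m,j_m)$ with $j_s\reach i_{s+1}$ for all $s<m$. Our upper
bounds will use the assumption $\rho(\Sigma)=1$ only through the following
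condition on diagonal entries:
\begin{equation}\label{D}
P_{i,i}\le1\quad\text{for all $P\in\Sigma^\star$ and all $i$.}\tag{D}
\end{equation}

\begin{lemm}\label{easy}
\begin{enumerate}
\item[(a)] If \eqref{D} fails, then $\rho(\Sigma)>1$.
\item[(b)] If $P$ is a witness for the barbell $(i,j)$, then
$(P^p)_{i,j}\ge p$ for all $p\ge1$.
\item[(c)] If \eqref{D} holds, then the barbells of any chain are distinct, and
there are at most $n-1$ of them.
\end{enumerate}
\end{lemm}

\begin{proof}
(a) If a product $P$ of length $\ell$ has $P_{i,i}\ge2$, then
$\|P^p\|\ge2^p$ for all $p$, so $\rho(\Sigma)\ge2^{1/\ell}$.

(b) Since $i\ne j$, we have
$(P^p)_{i,j}\ge\sum_{q=0}^{p-1}(P_{i,i})^qP_{i,j}(P_{j,j})^{p-1-q}\ge p$.

(c) For a barbell $(i,j)$ with witness $P$ there is no path from $j$ to $i$,
because $B_{j,i}\ge1$ would give $(P^2B)_{i,i}\ge2$ by (b). In a chain, the
nodes $i_{s+1},\dots,i_m,j_m$ can be reached from $j_s$, so they differ from
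$i_s$. Thus the $m+1$ nodes $i_1,\dots,i_m,j_m$ are distinct.
\end{proof}

We also need Ramsey's theorem for triangles. We recall its classical proof
\cite{GG}.

\begin{lemm}\label{ramsey}
If the pairs of a set with at least $3\cdot q!$ elements are colored with $q$
colors, then there are three elements whose three pairs have the same color.
\end{lemm}

\begin{proof}
This is clear for $q=1$. For $q\ge2$, fix an element $x$. At least
$\lceil(3\cdot q!-1)/q\rceil=3\cdot(q-1)!$ other elements are joined to $x$ in
one color. If two of them are joined in that color, we are done. Otherwise
their pairs use at most $q-1$ colors, and induction applies.
\end{proof}

\section{A criterion for product boundedness}\label{bound}

The following proposition is the main step.

\begin{propp}\label{bounded}
The set $\Sigma^\star$ is bounded if and only if $\Sigma$ satisfies \eqref{D}
and has no barbell.
\end{propp}

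\begin{proof}
\textbf{Necessity} follows from Lemma \ref{easy}(a) and (b).

\textbf{Sufficiency.} Put $R=3\cdot(n^2)!$. Fix $A_1,\dots,A_t\in\Sigma$, and
let $\Pi$ be the set of paths with this label. Call a level $r<t$ a \emph{fork}
of $\sigma\in\Pi$ if some path $\pi_r\in\Pi$ has the same initial node and the
same first $r$ edges as $\sigma$, but a different next edge.

We claim that every $\sigma\in\Pi$ has fewer than $R$ forks. Suppose that
$\sigma$ has at least $R$. Choose one path $\pi_r$ for each fork $r$, and give
each pair of forks $r<s$ the color
$$\bigl(\sigma(s),\,\pi_r(s)\bigr)\ \in\ \{1,\dots,n\}^2.$$
By Lemma \ref{ramsey} there are forks $a<b<c$ whose three pairs have the same
color $(i,j)$. Together with $\pi_b(b)=\sigma(b)$, this gives the positions of
three paths at two levels:
$$\begin{array}{c|cc}
 & \text{level } b & \text{level } c\\ \hline
\sigma & i & i\\
\pi_b & i & j\\
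\pi_a & j & j
\end{array}$$
Hence $P=A_{b+1}\cdots A_c$ has $P_{i,i},P_{i,j},P_{j,j}\ge1$. If $i\ne j$,
then $(i,j)$ is a barbell. If $i=j$, then $P_{i,i}\ge2$, because $\sigma$ and
$\pi_b$ leave level $b$ by different edges. Both are excluded, and the claim
follows.

The initial segments of the paths in $\Pi$, ordered by extension, form at most
$n$ rooted trees, whose leaves are the paths in $\Pi$. Each vertex has at most
$M$ children. By the claim, each branch has fewer than $R$ vertices with more
than one child. Suppressing the vertices with exactly one child thus gives
trees of depth less than $R$ with the same leaves. Therefore
$\|A_1\cdots A_t\|=|\Pi|\le nM^R$.
\end{proof}

\section{The exponent of polynomial growth}\label{poly}

\begin{theo}[{\cite[Theorem 3]{JPB}}]\label{main}
Let $\Sigma$ be a finite set of nonnegative integer $n\times n$ matrices with
$\rho(\Sigma)=1$, and let $k$ be the greatest length of a chain of barbells.
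Then $0\le k\le n-1$, and there are constants $C_1,C_2>0$ such that
$$C_1t^k\ \le\ \mx\ \le\ C_2t^k\qquad\text{for all } t\ge1.$$
\end{theo}

The statement in \cite{JPB} asks that the pairs of the chain be different,
which is automatic by Lemma \ref{easy}. The condition $i_s\ne j_s$ is explicit
in Proposition 2 of that paper and tacit in its Theorem 3. The identity matrix
shows that it is needed.

\begin{proof}
By Lemma \ref{easy}, condition \eqref{D} holds and $k\le n-1$.

\textbf{Upper bound.} Let the \emph{height} $h(i)\in\{0,\dots,k\}$ of a node
$i$ be the greatest length of a chain whose first node can be reached from $i$,
or zero if there is no such chain. The height never increases along an edge.
For a barbell $(i,j)$ we have $h(i)>h(j)$, since $(i,j)$ can be placed in front
of any chain reachable from $j$.

Write each $A\in\Sigma$ as $A'+A''$, where $A'$ keeps the entries $A_{i,j}$
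with $h(i)=h(j)$ and $A''$ keeps those with $h(i)>h(j)$. Let
$\Sigma'=\{A':A\in\Sigma\}$. Since $A'\le A$ entrywise, $\Sigma'$ satisfies
\eqref{D}. It has no barbell, for this would be a barbell of $\Sigma$ with two
nodes of equal height. By Proposition \ref{bounded}, all products from
$\Sigma'$, including the empty one, have norm at most some constant $K\ge1$.

Now expand
$$A_1\cdots A_t=(A_1'+A_1'')\cdots(A_t'+A_t'').$$
There are $\binom tm$ terms with exactly $m$ factors of the form $A_r''$. They
vanish when $m>k$, since the height cannot drop more than $k$ times along a
path. In any such term the other factors form $m+1$ products from $\Sigma'$,
some possibly empty. Hence
$$\|A_1\cdots A_t\|\ \le\ \sum_{m=0}^k\binom tm K^{m+1}M^m
\ \le\ (k+1)K^{k+1}M^k\,t^k.$$

\textbf{Lower bound.} The integer $\mx$ is at least $1$ for every $t$, since
otherwise all longer products would vanish and $\rho(\Sigma)$ would be zero.
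This settles the case $k=0$. For $k\ge1$, take a chain
$(i_1,j_1),\dots,(i_k,j_k)$ with witnesses $P_1,\dots,P_k$, and products $B_s$
with $(B_s)_{j_s,i_{s+1}}\ge1$. By Lemma \ref{easy}(b), for $p\ge1$ the
$(i_1,j_k)$ entry of
$$Q_p=P_1^pB_1P_2^p\cdots B_{k-1}P_k^p$$
is at least $p^k$. If $L$ is the length of $Q_1$, then $Q_p$ has length at most
$Lp$. The node $j_k$ lies on a cycle, so there are products of every length
whose row $j_k$ is nonzero. Multiplying $Q_p$ on the right by one of them gives
$\mx\ge p^k$ for every $t\ge Lp$. Consequently
$$\mx\ \ge\ \max\{1,\lfloor t/L\rfloor\}^k\ \ge\ (2L)^{-k}\,t^k$$
for all $t\ge1$.
\end{proof}

\section{Deciding the type of growth}\label{algo}

In \cite{JPB} the criterion for $\rho>1$ is proved first, by a spectral
argument; see also \cite{CCJ}. Here it is a consequence of the upper bound.

\begin{corr}\label{expo}
We have $\rho(\Sigma)>1$ if and only if \eqref{D} fails.
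\end{corr}

\begin{proof}
One direction is Lemma \ref{easy}(a). The proof of the upper bound in Theorem
\ref{main} used only \eqref{D}. So \eqref{D} implies $\mx=O(t^{n-1})$, and
hence $\rho(\Sigma)\le1$.
\end{proof}

The algorithmic results of \cite{JPB} now follow from the graph tests used
there.

\begin{theo}\label{decide}
Given a finite set $\Sigma$ of nonnegative integer matrices, with entries
written in binary, one can decide in polynomial time whether $\rho(\Sigma)=0$,
$\rho(\Sigma)=1$ or $\rho(\Sigma)>1$. When $\rho(\Sigma)=1$, one can compute
the exponent $k$ in polynomial time. In particular, product boundedness is
decidable in polynomial time.
\end{theo}

\begin{proof}
For $d=1,2,3$, let $G^d$ be the graph on $\{1,\dots,n\}^d$ with an edge from
$(x_1,\dots,x_d)$ to $(y_1,\dots,y_d)$ whenever a single matrix of $\Sigma$ is
positive in all the positions $(x_1,y_1),\dots,(x_d,y_d)$. There is a path from
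the first tuple to the second exactly when a single product is positive in all
these positions. The three graphs and their reachability relations can be
computed in polynomial time.

If $G^1$ has no cycle, all products of length $n$ vanish and $\rho(\Sigma)=0$.
Otherwise there are paths of every length, and $\rho(\Sigma)\ge1$.

By Corollary \ref{expo}, we have $\rho(\Sigma)>1$ exactly when $G$ has two
different paths with the same label from some node $i$ to itself. Two such
paths either visit different nodes at some level, or differ only in the choice
of parallel edges. Accordingly, one of the following holds:
\begin{enumerate}
\item For some $i$ and some $x\ne y$, the nodes $(i,i)$ and $(x,y)$ of $G^2$
can be reached from each other.
\item For some $A\in\Sigma$ and some $x,y$, we have $A_{x,y}\ge2$ and
$y\reach x$.
\end{enumerate}
Conversely, either condition gives two such paths. Both are read off the
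reachability relations of $G^2$ and $G^1$.

Finally, let $\rho(\Sigma)=1$. A pair $(i,j)$ with $i\ne j$ is a barbell
exactly when $G^3$ has a path from $(i,i,j)$ to $(i,j,j)$. Form the graph whose
vertices are the barbells, with an edge from $(i,j)$ to $(i',j')$ when
$j\reach i'$. Its paths are the nonempty chains, so it is acyclic by Lemma
\ref{easy}(c). Thus $k$ is the greatest number of vertices on a path in an
acyclic graph with fewer than $n^2$ vertices, and is found by processing the
vertices in topological order. By Theorem \ref{main}, the products are bounded
exactly when $k=0$.
\end{proof}

\section{Conclusion and remarks}\label{concl}

The upper bound in the growth theorem comes from two facts: the height drops at
most $k$ times along a path, and among paths of constant height each one has a
bounded number of forks. The price of the short proof is the size of the
constant $nM^R$. For finitely ambiguous automata with $n$ states, the longer
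arguments of \cite{WS} and \cite{KMRW} give the much better bounds
$5^{n/2}n^n$ and $2^{O(n)}$. The size of the constant plays no role in the
statement of Theorem \ref{main} or in the algorithms.

It is observed in \cite{JPB} that the theorem also holds for real matrices with
entries in $\{0\}\cup[1,\infty)$. This follows from the integer case. If
$\rho(\Sigma)=1$, a diagonal entry of a product is at most $1$, so its
expansion has at most one nonzero term, and all factors of that term equal $1$.
Rounding all entries of the matrices up, or all of them down, therefore
preserves \eqref{D}. It also preserves the cycles and the chains of barbells.
Both rounded sets thus have joint spectral radius one and the same exponent
$k$, and their products bound those of $\Sigma$ from above and from below.

\end{document}
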